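\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\def\ff{\mathbb{F}}
\def\kk{\mathbb{K}}
\DeclareMathOperator{\PG}{\mathsf{PG}}
\DeclareMathOperator{\wt}{\mathsf{wt}}
\DeclareMathOperator{\rk}{\mathsf{rk}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{not*}{Notation}

\begin{document}

\title{The largest subspace designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many subspaces of co-dimension $t$ in $\ff_q^m$ can form a strong $(s,A)$ subspace design. Over every finite field the answer is $q^{t-sm/A+o(t)}$, provided that $m/t$ and $A/s$ tend to constants $1<\rho<\tau$, and that $s\to\infty$ with $s=o(t)$. The new part is the upper bound, which shows that the exponent of random designs cannot be improved. For constant or slowly growing $s$ we also reach this exponent by an explicit construction, again over every finite field. The exponent of the Guruswami--Kopparty designs, in the form sharpened by Fancsali and Sziklai, is smaller by a factor of about $s-1$.
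\end{abstract}

\section{Introduction}

Fancsali and Sziklai~\cite{FS1} looked for few lines of $\PG(d,q)$ whose union meets each hyperplane in a spanning set. They observed that, after dualization, this is a question on the subspace designs introduced by Guruswami and Xing~\cite{GX} for list decoding.

\begin{defi}[Subspace designs]
Let $H_1,\dots,H_M$ be subspaces of co-dimension $t$ in $\ff_q^m$. The \emph{weight} of a subspace $W$ is
\[
\wt(W)=\sum_{i=1}^M\dim(W\cap H_i).
\]
The family is a \emph{strong $(s,A)$ design} if $\wt(W)\le A$ whenever $\dim W=s$. It is a \emph{weak $(s,A)$ design} if each such $W$ meets at most $A$ members non-trivially.
\end{defi}

Both conditions pass to subspaces of dimension less than $s$. In particular, a nonzero vector lies in at most $A$ members. We allow repeated members. Deleting the repetitions decreases $M$ by a factor of at most $A$.

The first open problem of~\cite{FS1} contrasts two extremal questions: to make $A$ small when there are only $A+1$ members, and to make the number of members large when $s$ and $A$ are given. This article is about the second one.

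\begin{not*}
Throughout, $1\le s\le t<m$ and $A\ge s$ are integers. (If $A<s$, then $M\le A$: otherwise pick a nonzero vector from each of $A+1$ members.) The largest size of a strong $(s,A)$ design is denoted by $M_q(m,t,s,A)$, and
\[
\tau=\frac As,\qquad \lambda=\frac{s(m-s)}{A}.
\]
\end{not*}

Random families give about $q^{t-s-\lambda}$ members; this argument goes back to~\cite{GX,GK}. The explicit designs of Guruswami and Kopparty~\cite{GK} depend on a divisor $r$ of $t$ with $rs\le t$, and have $\Omega(q^r/t)$ members. With the improvement of~\cite[Section~4]{FS1}, in characteristic greater than $m$ they satisfy $A\le s(m-s)/\big(t-r(s-1)\big)$. So their exponent is about $(t-\lambda)/(s-1)$. Later constructions~\cite{GXY,GGH,GRSZ,CDG} concentrate on reducing the size of the field. In the other direction, the lower bounds on $A$ in~\cite{FS1,FS2} do not improve when $M$ grows. As far as we know, it has remained open whether $t-\lambda$ is the right exponent, and whether it can be reached explicitly.

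We prove that it is the right one for $s$ large but small compared with $t$ (Theorem~\ref{thm:upper} and Corollary~\ref{cor:cap}). We then reach it explicitly when $s$ is at most a small power of $\log t$ (Theorem~\ref{thm:expl}). Our methods do not settle the first extremal question, that is, the least number of higgledy-piggledy lines over a finite field.

The closest earlier results concern \emph{subspace evasive sets}, which are sets of points rather than of subspaces. Their size is bounded from above by Ben-Aroya and Shinkar~\cite{BS} and by Sudakov and Tomon~\cite{ST}. Explicit ones are constructed by Dvir and Lovett~\cite{DL} and by Brakensiek et al.~\cite{BCC}. Our upper bound adapts the pigeonhole argument for balanced rooted trees of Bukh and Conlon~\cite{BC}, with a linear code in place of the tree. Our construction is a deterministic version of the random algebraic method~\cite{B,BC,ST}.

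\section{Designs with many members}

\subsection{Examples}

\begin{ex}[The case $s=1$]\label{ex:one}
Identify $\ff_q^m$ with the polynomials of degree less than $m$. For each monic irreducible polynomial of degree $t$, take the space of its multiples. These roughly $q^t/t$ subspaces form a strong $(1,A)$ design with $A=\lfloor(m-1)/t\rfloor$, although here $\lambda\ge t$. So an upper bound near $q^{t-\lambda}$ cannot hold for every $s$.
\end{ex}

We record the standard probabilistic estimate with the constants that we need.

\begin{prop}[Random designs]\label{prop:rand}
$M_q(m,t,s,A)\ge\lfloor q^{t-s-\lambda}/5\rfloor$.
\end{prop}
\begin{proof}
Take the kernels $H_i$ of $M\le q^{t-s-\lambda}/5$ independent uniformly random $t\times m$ matrices. If $\wt(W)>A$, then there are $A+1$ pairs $(i,x)$ with $x\in W\cap H_i$ such that the vectors paired with the same $i$ are linearly independent. A given system of such pairs satisfies all the conditions $x\in H_i$ with probability $q^{-t(A+1)}$. There are at most $4q^{s(m-s)}$ subspaces $W$ of dimension $s$. Thus the probability of failure is at most
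\[
4q^{s(m-s)}\big(Mq^{s-t}\big)^{A+1}<1.
\]
A kernel of co-dimension less than $t$ can be replaced by a subspace of it.
\end{proof}

\subsection{Relation to higgledy-piggledy subspaces}

\begin{rem}[cf.~\cite{FS1,FS2}]\label{rem:hp}
Given a weak or strong $(s,A)$ design, the annihilators $U_i=H_i^\perp$ are $(t-1)$-dimensional subspaces of $\PG(m-1,q)$. The union of \emph{any} $A+1$ of them meets each subspace $\Pi$ of co-dimension $s-1$ in a spanning set. Indeed, a hyperplane of $\Pi$ has the form $W^\perp$ with $\dim W=s$. One of the chosen members satisfies $W\cap H_i=0$. For this one, $U_i\cap W^\perp$ has co-dimension $s$ in $U_i$, so $U_i\cap\Pi\not\subset W^\perp$.
\end{rem}

\section{Upper bounds}

We will build a heavy subspace in small steps, each of which adds much more to the weight than to the dimension. The steps are supplied by many tuples of vectors lying in one coset of a linear code.

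\subsection{Balanced systems of vectors}

\begin{lem}\label{lem:bal}
For all integers $1\le v\le e$ there are vectors $g_1,\dots,g_e\in\ff_q^v$ such that, for every set $J$ of indices, the rank of $\{g_i:i\in J\}$ satisfies $\rk(J)\ge|J|v/e$. In particular, these vectors span $\ff_q^v$.
\end{lem}
\begin{proof}
We use induction on $e+v$. If $e=v$, take a basis.

If $e\ge2v$, take a basis together with a system of $e-v$ vectors in $\ff_q^v$ given by induction. Split $J=J_1\cup J_2$ accordingly. Then $|J_1|\le\rk(J)$ and $|J_2|\le\rk(J)(e-v)/v$, and we add these inequalities.

If $v<e<2v$, induction gives $e$ vectors in $\ff_q^{e-v}$, with rank function $\rk^*$. Regard them as the columns of a generator matrix of a code, and let the $g_i$ be the columns of a generator matrix of the dual code. By the rank formula of matroid duality,
\[
\rk(J)=|J|-(e-v)+\rk^*(J^c)\ge|J|-(e-v)+(e-|J|)\frac{e-v}{e}=\frac{|J|v}{e}.\qedhere
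\]
\end{proof}

\subsection{Strong designs}

\begin{lem}\label{lem:key}
Let $u,v,e$ be positive integers such that $v\le e$, $ut<m$ and
\begin{equation}\label{eq:hyp}
A<\frac{ue}{v}\,(s-e-v+1).
\end{equation}
Then $M_q(m,t,s,A)\le ue+2A\,q^{\,t-\frac{v}{ue}(m-s)}$.
\end{lem}
\begin{proof}
Assume that a strong $(s,A)$ design in $V=\ff_q^m$ has a larger number $M$ of members. Take $g_1,\dots,g_e$ from Lemma~\ref{lem:bal}. As $\varphi$ runs over the linear maps $\ff_q^v\to V$, the tuples $\big(\varphi(g_1),\dots,\varphi(g_e)\big)$ form a subspace $C\le V^e$ of dimension $vm$.

\paragraph{A rich coset}
A \emph{labelling} of a tuple $(x_1,\dots,x_e)$ of nonzero vectors consists of $ue$ distinct indices $c_{ik}$ ($1\le i\le e$, $1\le k\le u$) such that $x_i\in H_{c_{ik}}$ for all $i,k$. Call a tuple \emph{good} if it has a labelling. Any $u$ members share at least $q^{m-ut}-1\ge q^{m-ut}/2$ nonzero vectors. Choosing the indices first, we get at least $(M-ue)^{ue}(q^{m-ut}/2)^e$ labelled tuples. Since $C$ has $q^{(e-v)m}$ cosets, one of them contains at least
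\[
(M-ue)^{ue}\,2^{-e}\,q^{vm-uet}>A^{ue}q^{vs}
\]
labelled tuples. A tuple has at most $A^{ue}$ labellings, so this coset contains more than $q^{vs}$ good tuples. Fix one of them, $(y_1,\dots,y_e)$, and let $W_0$ be the span of its entries. By~\eqref{eq:hyp} we have $\dim W_0\le e\le s-v$.

\paragraph{One step}
Let $W\supseteq W_0$ have dimension at most $s-v$. At most $q^{vs}$ maps $\varphi$ have their image in $W$. Hence the coset contains a good tuple $x_i=y_i+\varphi(g_i)$ for which the induced map $\bar\varphi:\ff_q^v\to V/W$ has rank $j\ge1$. The subspace $W'=W+\varphi(\ff_q^v)$ has dimension $\dim W+j\le s$, and it contains every $x_i$.

We have $x_i\in W$ exactly when $g_i\in\ker\bar\varphi$. This kernel has dimension $v-j$, so by Lemma~\ref{lem:bal} it contains $g_i$ for at most $(v-j)e/v$ indices $i$. Thus $x_i\in W'\setminus W$ for at least $je/v$ indices $i$. Fix a labelling of the tuple. For each such $i$ and each $k$ we get
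\[
\dim(W'\cap H_{c_{ik}})>\dim(W\cap H_{c_{ik}}).
\]
The labels are distinct, and therefore
\[
\wt(W')-\wt(W)\ge\frac{ue}{v}\,(\dim W'-\dim W).
\]

\paragraph{Iteration}
Starting from $W_0$, repeat this step until the dimension exceeds $s-v$. The last subspace has dimension at most $s$, and its weight is at least $\frac{ue}{v}(s-v+1-e)>A$. This is a contradiction.
\end{proof}

\begin{thm}[Upper bound]\label{thm:upper}
Put $\gamma=\max\{1,\frac{At}{sm}\}$ and $\delta=8\sqrt{\gamma/s}$. Then, for every prime power $q$,
\[
M_q(m,t,s,A)\le A+2A\,q^{\,t-(1-\delta)\lambda}.
\]
\end{thm}
\begin{proof}
Counting incidences between nonzero vectors and members gives $M(q^{m-t}-1)\le A(q^m-1)$, so $M\le2Aq^t$. Hence we may suppose that $\delta<1$.

Let $u=\min\{\lfloor\tau\rfloor,\lceil m/t\rceil-1\}$. Then $u\ge1$ and $ut<m$. Since $\lfloor\tau\rfloor\ge\tau/2$ and $\lceil m/t\rceil-1\ge m/(2t)$, the number $\beta=\tau/u$ satisfies $1\le\beta\le2\gamma$. Put $\eta=\sqrt{\beta/s}$. Then $5\eta\le\delta<1$, and in particular $s>25$. Choose
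\[
e=\left\lceil\sqrt{\beta s}\,\right\rceil\le2\sqrt{\beta s},\qquad
v=\left\lfloor\frac e\beta\Big(1-\frac{2e}{s}\Big)\right\rfloor.
\]
We have
\[
\frac{\beta v}{e}\ge1-\frac{2e}{s}-\frac\beta e\ge1-5\eta\ge1-\delta>0,
\]
so $1\le v\le e$. Condition~\eqref{eq:hyp} holds, because
\[
\frac{ue}{v}(s-e-v+1)>\frac{ue}{v}(s-2e)\ge u\beta s=A.
\]
Finally, $ue\le2\tau\sqrt s\le A$ and $\frac{v}{ue}(m-s)=\frac{\beta v}{e}\lambda\ge(1-\delta)\lambda$. Now apply Lemma~\ref{lem:key}.
\end{proof}

\begin{cor}[The exponent]\label{cor:cap}
Let $1<\rho<\tau_0$ be fixed. Suppose that $m/t\to\rho$, $A/s\to\tau_0$, $s\to\infty$ and $s/t\to0$. Then, uniformly in $q$,
\[
\log_qM_q(m,t,s,A)=\Big(1-\frac{\rho}{\tau_0}+o(1)\Big)t.
\]
\end{cor}
\begin{proof}
Here $\lambda/t\to\rho/\tau_0$ and $\log A=o(t)$. Moreover $\gamma$ is bounded, so $\delta\to0$. Combine Proposition~\ref{prop:rand} with Theorem~\ref{thm:upper}.
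\end{proof}

The theorem can also be read as a lower bound on $A$, with an error term that does not depend on $m/t$.

\begin{cor}
Let $0<\varepsilon\le1$. A strong $(s,A)$ design with at least $3Aq^{(1-\varepsilon)t}$ members satisfies
\[
A\ge\Big(1-\frac{8}{\sqrt{\varepsilon s}}\Big)\frac{s(m-s)}{\varepsilon t}.
\]
\end{cor}
\begin{proof}
We may suppose that $A\le sm/(\varepsilon t)$. Then $\gamma\le1/\varepsilon$, so $\delta\le8/\sqrt{\varepsilon s}$. Theorem~\ref{thm:upper} gives $(1-\delta)\lambda\le\varepsilon t$.
\end{proof}

\subsection{Weak designs}

In a weak design a member that has already been met does not count again. This costs us roughly a factor of two in $A$.

\begin{thm}\label{thm:weak}
Let $a=\lfloor A/s\rfloor$ and $e=2a+2$, and suppose that $s\ge e(a+2)$. Then a weak $(s,A)$ design has at most $A+e+4A^{3/2}q^{\,t-m/e}$ members.
\end{thm}
\begin{proof}
Assume that it has more. As long as some nonzero vector lies in more than $a$ remaining members, delete the members containing it. Since $s(a+1)>A$, this stops after fewer than $s$ rounds. All deleted members meet the span of the chosen vectors, so at most $A$ are deleted. From now on we consider only the remaining members.

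Count labelled tuples as in Lemma~\ref{lem:key}, with $u=v=1$ and $C=\{(z,\dots,z):z\in\ff_q^m\}$. Some coset of $C$ contains more than $(2A^{3/2})^e$ of them. Let $W_0$ be the span of the entries of one of these tuples.

Let $W\supseteq W_0$ have dimension less than $s$. Call a member \emph{old} if it meets $W$ non-trivially; there are at most $A$ old members. Suppose that two tuples of the coset carry the same labels in $a+1$ given positions. They differ by $(z,\dots,z)$ with $z$ in $a+1$ members, so they coincide. Also, a tuple has at most $a^e$ labellings. Hence at most $2^eA^{a+1}a^e\le(2A^{3/2})^e$ labelled tuples of the coset have more than $a$ old labels.

So some labelled tuple of the coset has at least $e-a=a+2$ labels that are not old. Adjoining its entries to $W$ increases the dimension by at most one, and the new subspace meets at least $a+2$ further members. After $s-e$ such steps we get a subspace of dimension at most $s$ which meets at least $(s-e)(a+2)\ge s(a+1)>A$ members, a contradiction.
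\end{proof}

\section{Explicit designs}

We first build an algebraic family of subspaces in a small dimension that is a design over an algebraically closed field. We then take its members defined over a large extension of $\ff_q$, and view them as $\ff_q$-subspaces.

\subsection{A family over the algebraic closure}

\begin{not*}
Let $\kk$ be the algebraic closure of $\ff_q$, and let $p$ be its characteristic. Let $t_0,m_0,j$ be positive integers with
\begin{equation}\label{eq:par}
\tau\,(t_0-j-s)\ge m_0.
\end{equation}
Put $n=A+1$ and $R=jn^2$. Given scalars $b_1,\dots,b_R$ and $t_0\times m_0$ matrices $B_{rh}$, define for $c\in\kk^j$ the matrix
\[
E(c)=\sum_{r=1}^{R}\sum_{h=0}^{n-1}L_r(c)^h\,B_{rh},\qquad\text{where}\quad L_r(c)=\sum_{i=1}^jb_r^{\,i-1}c_i.
\]
The $b_r$ and the entries of the $B_{rh}$ form the \emph{coefficient vector} $z\in\kk^N$, where $N=R+Rnt_0m_0$. We call $z$ \emph{admissible} if
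\[
\sum_{c\in\kk^j}\dim\big(W\cap\ker E(c)\big)\le\tau\dim W
\]
for each subspace $W\le\kk^{m_0}$ of dimension at most $s$. Finally, put
\[
D=R^2+s\,n^n(jn+2)^{nt_0}.
\]
\end{not*}

The degree of an affine algebraic set means the sum of the degrees of its irreducible components. We use three facts from Heintz~\cite{H}. The common zero set of $k$ polynomials of degree at most $\Delta$ has degree at most $\Delta^k$. Taking the closure of a linear projection does not increase the degree. A proper algebraic subset of $\kk^N$ of degree $\Delta$ lies in the zero set of a nonzero polynomial of degree at most $\Delta$.

\begin{lem}\label{lem:gen}
There is a nonzero polynomial $\Phi$ over $\ff_p$, in $N$ variables and of degree less than $D$, which vanishes at every inadmissible coefficient vector.
\end{lem}
\begin{proof}
Suppose first that the $b_r$ are distinct. Let $c^{(1)},\dots,c^{(n')}\in\kk^j$ be distinct points, where $n'\le n$. Two of them have the same image under $L_r$ for at most $j-1$ values of $r$, so some $L_r$ separates all of them. By interpolation in this $L_r$, the linear map
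\begin{equation}\label{eq:onto}
(B_{rh})_{r,h}\longmapsto\big(E(c^{(1)}),\dots,E(c^{(n')})\big)
\end{equation}
is onto.

Let $z$ be inadmissible because of a subspace of dimension $w$, and put $k=\lfloor\tau w\rfloor+1\le n$. Then there exist
\begin{itemize}
\item a surjection $\pi:\{1,\dots,k\}\to\{1,\dots,n'\}$ and distinct points $c^{(1)},\dots,c^{(n')}$,
\item an $m_0\times w$ matrix $X$ of rank $w$, and
\item vectors $\xi_1,\dots,\xi_k\in\kk^w$, linearly independent within each fibre of $\pi$,
\end{itemize}
such that
\begin{equation}\label{eq:sys}
E\big(c^{(\pi(i))}\big)X\xi_i=0\qquad(i=1,\dots,k).
\end{equation}

Fix $w$ and $\pi$; there are at most $sn^n$ choices. Let $Y$ be the set of all solutions $(z,c^{(1)},\dots,c^{(n')},X,\xi_1,\dots,\xi_k)$ of~\eqref{eq:sys} that satisfy the open conditions above and have distinct $b_r$. Fix all these data except the matrices $B_{rh}$. The map~\eqref{eq:onto} is onto, and the vectors $X\xi_i$ are independent within each fibre of $\pi$. So~\eqref{eq:sys} imposes $kt_0$ independent linear conditions on the $B_{rh}$. By~\eqref{eq:par} and $k>\tau w$,
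\[
\dim Y\le N+kj+wm_0+kw-kt_0\le N+wm_0-\frac{km_0}{\tau}<N.
\]

The set $Y$ is open in the zero set of at most $nt_0$ polynomials of degree at most $jn+2$, so its closure is a union of components of that zero set. Hence the projection of $Y$ to the $z$-co-ordinates is annihilated by a nonzero polynomial of degree at most $(jn+2)^{nt_0}$. Multiply these polynomials over all $w$ and $\pi$, and multiply also by $\prod_{r<r'}(b_r-b_{r'})$. The product has degree less than $D$ and vanishes at every inadmissible $z$.

The set of inadmissible vectors is invariant under $\mathrm{Gal}(\kk/\ff_p)$. So is the nonzero space of the polynomials of degree less than $D$ vanishing on it. By Galois descent this space has a basis defined over $\ff_p$.
\end{proof}

The classical substitution of Kronecker avoids $\Phi$ without computing it.

\begin{lem}\label{lem:kron}
If $\theta\in\kk$ has degree $\ell\ge D^N$ over $\ff_q$, then the vector $z=(\theta,\theta^D,\theta^{D^2},\dots,\theta^{D^{N-1}})$ is admissible.
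\end{lem}
\begin{proof}
Under $z_i\mapsto T^{D^{i-1}}$, distinct monomials of $\Phi$ go to distinct powers of $T$ with exponents less than $D^N$. We get a nonzero polynomial over $\ff_p$ of degree less than $\ell$, and $\theta$ is not a root of it.
\end{proof}

\subsection{Field reduction}

The subspaces $W$ to be tested are linear only over $\ff_q$. The next lemma shows that this causes no loss.

\begin{lem}\label{lem:red}
Let $K=\ff_{q^\ell}$ and let $W$ be an $\ff_q$-subspace of $K^{m_0}$. There are $K$-subspaces $W_1,\dots,W_\ell$ of $K^{m_0}$ with $\sum_i\dim_KW_i=\dim_{\ff_q}W$ such that
\[
\dim_{\ff_q}(W\cap H)\le\sum_{i=1}^\ell\dim_K(W_i\cap H)
\]
for every $K$-subspace $H$ of $K^{m_0}$.
\end{lem}
\begin{proof}
Let $\sigma_1,\dots,\sigma_\ell$ be the automorphisms of $K$ over $\ff_q$, acting co-ordinatewise. The map $a\otimes x\mapsto\big(a\sigma_i(x)\big)_i$ is a $K$-linear isomorphism from $K\otimes_{\ff_q}K^{m_0}$ to $(K^{m_0})^\ell$. It takes $K\otimes H$ to $\widetilde H=\bigoplus_i\sigma_i(H)$. Let $\widetilde W$ be the image of $K\otimes W$. Then $\dim_K\widetilde W=\dim_{\ff_q}W$ and $\dim_K(\widetilde W\cap\widetilde H)=\dim_{\ff_q}(W\cap H)$.

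For a $K$-subspace $U$ of $(K^{m_0})^\ell$, let $U_{[i]}$ consist of the $i$-th blocks of those vectors of $U$ whose first $i-1$ blocks are zero. Then $\dim U=\sum_i\dim U_{[i]}$, and
\[
(\widetilde W\cap\widetilde H)_{[i]}\subseteq\widetilde W_{[i]}\cap\sigma_i(H).
\]
So the subspaces $W_i=\sigma_i^{-1}(\widetilde W_{[i]})$ have the required properties.
\end{proof}

\begin{thm}[Explicit construction]\label{thm:expl}
There is an absolute constant $C_0$ with the following property. Let $0<\zeta<1$ and $t\ge\exp\big((2A/\zeta)^{C_0}\big)$. Then, over every finite field $\ff_q$, there is a family of at least
\[
q^{\,t-sm/A-\zeta t}
\]
subspaces of co-dimension $t$ in $\ff_q^m$ such that $\wt(W)\le\tau\dim W$ whenever $\dim W\le s$. In particular, it is a strong $(s,A)$ design. A basis of any member can be computed from its index deterministically, in time polynomial in $m$ and $q$.
\end{thm}
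\begin{proof}
If the exponent is not positive, a single subspace will do, because $\tau\ge1$. So suppose that it is positive; then $m<\tau t$. Put
\[
t_0=\left\lceil\frac{2(s+2)}{\zeta}\right\rceil,\quad
\ell=\left\lfloor\frac t{t_0}\right\rfloor,\quad
m_0=\left\lceil\frac m\ell\right\rceil,\quad
j=t_0-s-\left\lceil\frac{m_0}{\tau}\right\rceil.
\]
Then~\eqref{eq:par} holds. For $C_0$ large we have $t\ge2t_0/\zeta$. Since $\lceil m_0/\tau\rceil\le m/(\ell\tau)+2$, it follows that
\[
j\ell\ge t-t_0-(s+2)\ell-\frac m\tau\ge t-\frac m\tau-\zeta t>0.
\]
Moreover $m_0\le2\tau t_0+1$. Hence $N$ and $\log D$ are bounded by a polynomial in $A/\zeta$, and $\ell\ge D^N$ if $C_0$ is large enough.

Write $K=\ff_{q^\ell}=\ff_q(\theta)$, and use the coefficient vector of Lemma~\ref{lem:kron}. For each of the $q^{j\ell}$ points $c\in K^j$, let $H_c$ be the kernel of $E(c)$ in $K^{m_0}$. Extension of scalars to $\kk$ preserves dimensions, so the inequality defining admissibility applies to the $K$-subspaces of $K^{m_0}$. Thus, by Lemma~\ref{lem:red}, every $\ff_q$-subspace $W$ of dimension at most $s$ satisfies
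\[
\sum_{c\in K^j}\dim_{\ff_q}(W\cap H_c)\le\sum_{i=1}^\ell\sum_{c\in K^j}\dim_K(W_i\cap H_c)\le\tau\sum_{i=1}^\ell\dim_KW_i=\tau\dim_{\ff_q}W.
\]

As $m\le m_0\ell$, we can embed $\ff_q^m$ in $K^{m_0}$. The subspace $H_c\cap\ff_q^m$ has co-dimension at most $t_0\ell\le t$ in $\ff_q^m$. Replace it by a subspace of it of co-dimension exactly $t$; no weight increases.

A minimal polynomial for $\theta$ can be found deterministically in time polynomial in $\ell$ and $q$, by Shoup~\cite{S}. The rest is arithmetic in $K$ and Gaussian elimination.
\end{proof}

By Corollary~\ref{cor:cap}, these designs have asymptotically the largest possible exponent when $s$ and $1/\zeta$ tend to infinity slowly enough. By Remark~\ref{rem:hp}, any $A+1$ of their annihilators generate each subspace of co-dimension $s-1$ in $\PG(m-1,q)$.

\section{Open questions}

\paragraph{Open problem 1}
The exponents in Proposition~\ref{prop:rand} and Theorem~\ref{thm:upper} differ by at least $s$, so they say little when $s$ is close to $t$. Higgledy-piggledy lines belong to this range, with $s=t=2$. Does $\PG(d,q)$ require $(2-o(1))d$ such lines when $q$ is large?

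\paragraph{Open problem 2}
For a fixed $s$ our bounds leave a gap of about $\delta\lambda$ in the exponent, and Example~\ref{ex:one} shows that random designs are not optimal for $s=1$. Are they optimal for every fixed $s\ge2$? Can the factor two in Theorem~\ref{thm:weak} be removed?

\paragraph{Open problem 3}
Theorem~\ref{thm:expl} needs $s$ to be at most a small power of $\log t$, while the construction of~\cite{GK} has no such restriction. Find explicit designs with the optimal exponent for all $s=o(t)$.

\end{document}
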